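\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The optimal growth exponent of Kreiss bounded semigroups]{The optimal growth exponent of eventually positive Kreiss bounded $C_0$-semigroups on $L^p$}
\author{Claude}
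\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fastest possible growth of a uniformly eventually positive $C_0$-semigroup on $L^p$, $1<p<\infty$, with a given Kreiss constant $K$. Every such semigroup satisfies $\|T_t\|=\mathcal O(t^{\gamma_p(K)})$, where $\gamma_p(K)<1$ is given by the best constants in two weighted Hardy inequalities, and for every $p$ and $K$ there is a positive semigroup which grows exactly at this rate. For $p=2$ the exponent is $1-(K-\sqrt{K^2-1})^2$, and the result holds on every Hilbert space without positivity. The same exponent is optimal for the powers of an operator. Up to an arbitrarily small loss, it is also valid for individually eventually positive semigroups.
\end{abstract}

\maketitle

\section{Introduction}

Consider a $C_0$-semigroup $T=(T_t)_{t\ge0}$ with generator $-A$ on a complex Banach space $X$. It is called Kreiss bounded if $\lambda+A$ is invertible whenever $\re\lambda>0$ and its \emph{Kreiss constant}
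\[
K(T)=\sup_{\re\lambda>0}\ \re\lambda\,\norm{(\lambda+A)^{-1}}
\]
is finite. One always has $K(T)\ge1$, and by the Hille--Yosida theorem $K(T)=1$ characterizes contraction semigroups. When $X$ is a Banach lattice, $T$ is \emph{individually eventually positive} if each $x\ge0$ admits a time $t_x$ such that $T_tx\ge0$ for $t\ge t_x$. It is \emph{uniformly eventually positive} if one time serves for all $x\ge 0$. Throughout, $1<p<\infty$, $p'$ is the conjugate exponent, and $L^p(\Omega)$ is the complex Lebesgue space over a $\sigma$-finite measure space $(\Omega,\mu)$.

In general, a Kreiss bounded semigroup may grow exponentially \cite{EZ}. The growth is at most linear on Hilbert spaces \cite{EZ} and for positive semigroups on $L^p$ \cite{RV}. A logarithmic factor was gained on Hilbert spaces in \cite{Arn22}, following the discrete results of \cite{BM,CCEL}. For uniformly eventually positive Kreiss bounded semigroups on $L^p$, Arnold and Coine \cite[Theorem 3.1]{AC} proved
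\[
\norm{T_t}=\bigO\big(t/\log(t)^{\max\{1/p,1/p'\}}\big).
\]
They asked whether a power of $t$ can be gained, and whether individual eventual positivity is enough. Arnold \cite{Arn26a} recently answered both questions. For positive semigroups on $L^p$, and with $p=2$ for all semigroups on a Hilbert space, he obtained
\begin{equation}\label{arnold}
\norm{T_t}=\bigO(t^{1-\varepsilon}),\qquad \varepsilon=\tfrac1q\log_2\big(1+(2eK(T))^{-q}\big),\quad q=\min\{p,p'\}.
\end{equation}
In the individually eventually positive case he obtained a non-quantitative $\varepsilon>0$. Coine, Laforge and Ricard \cite{CLR} extended the polynomial gain to noncommutative $L^p$-spaces. Examples in \cite{EZ,BM,CLR} show that no $\varepsilon>0$ works for all Kreiss constants at once, and lower bounds for Kreiss constants close to $1$ are studied in \cite{CTY}. These results leave open the correct exponent for a given Kreiss constant.

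We find this exponent. For $0\le a<1/p'$, let $\kappa_p(a)$ be the best constant in
\begin{equation}\label{hardy}
\Big(\int_0^\infty\Big|\int_0^te^{s-t}h(s)\,ds\Big|^pt^{ap}\,dt\Big)^{1/p}\le\kappa_p(a)\Big(\int_0^\infty|h(t)|^pt^{ap}\,dt\Big)^{1/p}.
\end{equation}
The function $\kappa_p$ is an increasing bijection from $[0,1/p')$ onto $[1,\infty)$. We write $a_p$ for its inverse and set
\[
\gamma_p(K)=a_p(K)+a_{p'}(K)\in[0,1).
\]
Our main result, Theorem \ref{main}, states that a uniformly eventually positive semigroup on $L^p$ with $K(T)\le K$ satisfies
\[
\norm{T_t}=\bigO\big(t^{\gamma_p(K)}\big),
\]
and that this rate is attained by a positive semigroup for every $p$ and every $K$. On Hilbert spaces no positivity is needed, and the exponent has the closed form
\begin{equation}\label{gamma2}
\gamma_2(K)=1-\big(K-\sqrt{K^2-1}\big)^2.
\end{equation}
For instance $\gamma_2(5/4)=3/4$, whereas the exponent given by \eqref{arnold} exceeds $0.98$. For every $p$ we have $\gamma_p(K)\to0$ as $K\to1$, which \eqref{arnold} does not detect, and
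\begin{equation}\label{asymp}
1-\gamma_p(K)\sim d_pK^{-p}+d_{p'}K^{-p'}\quad(K\to\infty),\qquad d_p=\frac{\Gamma(p')^{p-1}}{p\,(p')^p}.
\end{equation}
Our second result, Theorem \ref{mainind}, gives $\norm{T_t}=\bigO(t^\gamma)$ for every $\gamma>\gamma_p(K)$ under individual eventual positivity. There, only the behaviour of the resolvent as $\lambda\downarrow0$ enters the exponent.

Section \ref{S2} contains the scalar part of the work. We construct an extremal function for \eqref{hardy}, and use its dilations to show that a weight which satisfies this inequality at all large scales cannot outgrow $t^{ap}$ on average. In Section \ref{S3} we apply this to the weights $\norm{T_tx}^p$ and $\norm{T_t^*x^*}^{p'}$, construct the extremal semigroups, and treat the discrete case. Section \ref{S4} deals with individually eventually positive semigroups, for which we use a time-dependent renorming.

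\section{Hardy inequalities and the growth of weights}\label{S2}

For $R>0$ and $h$ locally integrable on $[0,\infty)$, put
\[
V_Rh(t)=\frac1R\int_0^te^{-(t-s)/R}h(s)\,ds.
\]
Thus $\kappa_p(a)$ is the norm of $V_1$ on $L^p(t^{ap}dt)$. It is also the norm on $L^p(0,\infty)$ of
\[
H_af(t)=\int_0^te^{s-t}(t/s)^af(s)\,ds.
\]

\begin{prop}\label{kappa}
The function $\kappa_p$ is a continuous, strictly increasing bijection from $[0,1/p')$ onto $[1,\infty)$. With $c_a=\big(\Gamma(1+ap)/p^{1+ap}\big)^{1/p}$, we have
\begin{equation}\label{twosided}
c_a\Big(\frac{\Gamma(1-ap')}{p^{1-ap'}}\Big)^{1/p'}\le\kappa_p(a)\le2+\frac{c_a}{(1-ap')^{1/p'}}.
\end{equation}
Moreover, \eqref{asymp} holds.
\end{prop}

\begin{proof}
Note that $c_a=\norm{t^ae^{-t}}_p$. Use $(t/s)^a\le1+(t-s)^as^{-a}$ and split the second term at $s=1$. Young's convolution inequality gives
\[
\norm{H_af}_p\le\norm f_p+c_a\int_0^1s^{-a}|f(s)|\,ds+\Gamma(1+a)\norm f_p,
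\]
and the upper bound follows from H\"older's inequality. For the lower bound, take $g(t)=(t^ae^{-t})^{p-1}$. Then $\norm g_{p'}=c_a^{p-1}$ and
\[
H_a^*g(s)=s^{-a}e^s\int_s^\infty t^{ap}e^{-pt}\,dt\ge c_a^p\,s^{-a}e^{-(p-1)s}.
\]
Taking $L^{p'}$-norms proves \eqref{twosided}. In particular,
\begin{equation}\label{kappaasymp}
\kappa_p(a)\sim p^{-1}\Gamma(p)^{1/p}(1-ap')^{-1/p'}\qquad(a\to1/p').
\end{equation}

The kernel of $H_a$ is nonnegative, and it is nondecreasing and convex in $a$. Hence $\kappa_p$ is nondecreasing and convex, and so continuous. Clearly $\kappa_p(0)=1$. For $h(t)=e^{-\delta t}$ with $0<\delta<1$ we have
\[
(1-\delta)^p(V_1h(t))^p=(e^{-\delta t}-e^{-t})^p\ge e^{-p\delta t}-pe^{-t},
\]
so that $\kappa_p(a)^p\ge(1-\delta)^{-p}(1-p(p\delta)^{1+ap})$. If $a>0$, this exceeds $1$ for small $\delta$. By convexity, $\kappa_p$ is strictly increasing. Finally, \eqref{kappaasymp} gives surjectivity and, applied with $p$ and $p'$, it gives \eqref{asymp}.
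\end{proof}

Given $K>1$, we set
\[
P(z)=pz-(p-1)z^{p'}-K^{-p},\qquad z\ge0.
\]

\begin{prop}\label{extremal}
Let $K>1$, $a=a_p(K)$ and $\beta=ap$. There is a strictly positive $h\in C^1(0,\infty)\cap L^p(t^\beta dt)$ such that the functions
\[
\varphi=V_1h,\qquad m=K^pt^\beta h^{p-1}\varphi,\qquad z=(h/\varphi)^{p-1}
\]
have the following properties.
\begin{enumerate}
\item $m'=t^\beta(K^ph^p-\varphi^p)$.
\item $(t^\beta z)'=t^\beta P(z)$, and $z\ge1/(pK^p)$.
\item $h(t)=\bigO(t^{-ap'})$ as $t\to0$, and $h$ and $\varphi$ decay exponentially as $t\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that $H=H_a$ attains its norm $K$. Let $f_n\ge0$ be unit vectors with $\norm{Hf_n}_p\to K$. Passing to a subsequence, assume that $f_n\to f$ weakly and that $\theta_L=\lim_n\int_0^Lf_n^p$ exists for every integer $L\ge1$. With $\theta=\sup_L\theta_L$, we have $\norm f_p^p\le\theta\le1$.

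For fixed $t$, the function $s\mapsto(t/s)^a$ has norm $Ct^{1/p'}$ in $L^{p'}(0,t)$. Hence $Hf_n\to Hf$ pointwise and boundedly on $(0,2L)$. For the same reason, $H(\one_{(0,L)}f_n)(t)\le Ct^{1/p'}e^{-t/2}$ for $t>2L$, and the norm $\varepsilon_L$ of this majorant in $L^p(2L,\infty)$ tends to $0$ as $L\to\infty$. Finally, $(t/s)^a\le e^{a(t-s)/L}$ for $t\ge s\ge L$. Therefore
\[
K^p\le\norm{Hf}_p^p+\Big(\varepsilon_L+\frac{(1-\theta_L)^{1/p}}{1-a/L}\Big)^p.
\]
Letting $L\to\infty$ gives $K^p\le\norm{Hf}_p^p+1-\theta\le K^p\theta+1-\theta$. Since $K>1$, this forces $\theta=1$, $\norm{Hf}_p=K$ and $\norm f_p=1$.

The maximizer $f\ge0$ satisfies the Euler--Lagrange equation $H^*((Hf)^{p-1})=K^pf^{p-1}$. In terms of $h=t^{-a}f$ and $\varphi=V_1h=t^{-a}Hf$, it reads
\begin{equation}\label{EL}
u(s):=K^ps^\beta h(s)^{p-1}=\int_s^\infty e^{s-t}t^\beta\varphi(t)^{p-1}\,dt.
\end{equation}
The function $\varphi$ is continuous, and strictly positive for large $t$. So the right-hand side is $C^1$, strictly positive, and bounded near $0$. It follows that $h$ and $\varphi$ are strictly positive and $C^1$ on $(0,\infty)$, and that $h(t)=\bigO(t^{-ap'})$ near $0$. We have
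\[
u'=u-t^\beta\varphi^{p-1},\qquad\varphi'=h-\varphi.
\]
Differentiating $m=u\varphi$ and $t^\beta z=K^{-p}u\varphi^{1-p}$ yields the two differential equations. Since $\varphi(t)\ge e^{s-t}\varphi(s)$ for $t\ge s$, \eqref{EL} gives $u(s)\ge s^\beta\varphi(s)^{p-1}/p$. This is the lower bound on $z$.

It remains to prove the decay. We have $z'=P(z)-\beta z/t$ and $P(1)>0$. Hence there are $\delta\in(0,1)$ and $t_1$ such that $z'(t)\ge\delta$ whenever $t\ge t_1$ and $|z(t)-1|\le\delta$. If $z(t)\ge1-\delta$ for some $t\ge t_1$, then eventually $z>1$, so that $\varphi'=(z^{1/(p-1)}-1)\varphi>0$. This contradicts $\varphi\in L^p(t^\beta dt)$. Thus $z<1-\delta$ on $[t_1,\infty)$. On this interval $\varphi'/\varphi$ is bounded above by a negative constant, and $h\le\varphi$.
\end{proof}

The next proposition is the source of the sharp exponent.

\begin{prop}\label{weights}
Let $K>1$, $D\ge0$, and let $W\ge0$ be measurable and locally bounded on $[0,\infty)$. Assume that
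\begin{equation}\label{hypW}
\int_0^\tau(V_Rk)^p\,W\,dt\le\Big(K+\frac DR\Big)^p\int_0^\tau k^p\,W\,dt
\end{equation}
for all $R\ge1$, all $\tau\in\N$ and all bounded measurable $k\ge0$ on $[0,\tau]$. Then
\[
\int_0^\tau W(t)\,dt=\bigO\big(\tau^{1+pa_p(K)}\big)\qquad(\tau\to\infty).
\]
\end{prop}

\begin{proof}
We use the notation of Proposition \ref{extremal}. The constants $C$ below do not depend on $R$ or $\tau$. For $R\ge1$, let $b_R=\int_0^1e^{s/R}h(s/R)\,ds\le CR^{ap'}$, and define
\[
k(s)=b_Re^{-s/R}\quad(0\le s<1),\qquad k(s)=h(s/R)\quad(s\ge1).
\]
Then $V_Rk(t)=\varphi(t/R)$ for $t\ge1$. Since $K^p(K+D/R)^{-p}\ge1-pD/R$, \eqref{hypW} implies
\[
\int_1^\tau(\varphi^p-K^ph^p)(t/R)\,W(t)\,dt\le CR^{app'}+\frac{pD}R\int_1^\tau\varphi(t/R)^pW(t)\,dt.
\]
Multiply by $R^{-\beta-2}$ and integrate over $1\le R\le\tau$. The substitution $x=t/R$ gives
\begin{align*}
\int_1^\tau(\varphi^p-K^ph^p)(t/R)\,\frac{dR}{R^{\beta+2}}&=-t^{-\beta-1}\int_{t/\tau}^tm'(x)\,dx=\frac{m(t/\tau)-m(t)}{t^{\beta+1}},\\
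\int_1^\tau\varphi(t/R)^p\,\frac{dR}{R^{\beta+3}}&\le t^{-\beta-2}\int_0^\infty\varphi(x)^px^{\beta+1}\,dx=Ct^{-\beta-2}.
\end{align*}
Moreover $app'-\beta-2=ap'-2<-1$, and $m(t)\le C/t$ for $t\ge1$. Consequently,
\[
\int_1^\tau m(t/\tau)\frac{W(t)}{t^{\beta+1}}\,dt\le C+C\int_1^\tau\frac{W(t)}{t^{\beta+2}}\,dt.
\]
Take $\tau=2^n$ and put $w_j=\int_{2^{j-1}}^{2^j}W(t)t^{-\beta-1}dt$. As $m$ is continuous and strictly positive, we get
\[
w_n\le C+C\sum_{j=1}^n2^{-j}w_j\qquad(n\ge1).
\]
Choose $j_0$ with $C2^{-j_0}\le1/2$ and absorb the terms $j\le j_0$ into the constant. Then $\max_{j\le n}w_j\le C'+\frac12\max_{j\le n}w_j$ with $C'$ independent of $n$. So $(w_j)$ is bounded, and summing over dyadic intervals finishes the proof.
\end{proof}

To verify Hardy inequalities with a prescribed constant we use the classical Riccati method; see for instance \cite{Bee}.

\begin{lemma}\label{riccati}
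Let $K>1$ and $0<d\le\infty$. Let $w$ and $z$ be strictly positive, piecewise $C^1$ functions on $(0,d)$, with finitely many jumps. Assume that $(wz)'\le wP(z)$ on each piece and that all jumps of $wz$ are downward. Then $V_1$ has norm at most $K$ on $L^p((0,d),w\,dt)$.
\end{lemma}

\begin{proof}
By positivity, density and Fatou's lemma, it suffices to consider a continuous $h\ge0$ with compact support in $(0,d)$. Let $\varphi=V_1h$. Using $\varphi'=h-\varphi$ and Young's inequality $pz\varphi^{p-1}h\le h^p+(p-1)z^{p'}\varphi^p$, we find on each piece
\begin{equation}\label{picone}
(wz\varphi^p)'\le w\,(h^p-K^{-p}\varphi^p).
\end{equation}
The function $wz\varphi^p$ is nonnegative, vanishes near $0$, and has no upward jumps. So the integral of the right-hand side over $(0,t)$ is nonnegative for every $t<d$.
\end{proof}

\begin{cor}\label{ptwo}
We have $\kappa_2(a)=(1-a)/\sqrt{1-2a}$, and \eqref{gamma2} holds.
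\end{cor}

\begin{proof}
Let $0<a<1/2$ and $K=(1-a)/\sqrt{1-2a}$. The functions
\[
w(t)=t^{2a},\qquad z(t)=(1-2a)\Big(\frac1{1-a}+\frac1t\Big)
\]
satisfy $(wz)'=w(2z-z^2-K^{-2})$, so $\kappa_2(a)\le K$. For $\varphi(t)=t^{1-2a}e^{-at/(1-a)}$ and $h=\varphi'+\varphi=z\varphi$, we have $\varphi=V_1h$ and equality holds in \eqref{picone}. Since $wz\varphi^2$ vanishes at $0$ and at $\infty$, we obtain $\kappa_2(a)=K$. With $x=\sqrt{1-2a}$ this reads $K=(x+1/x)/2$, that is, $x=K-\sqrt{K^2-1}$. Finally, $\gamma_2(K)=2a=1-x^2$.
\end{proof}

\section{Optimal growth rate of uniformly eventually positive Kreiss bounded $C_0$-semigroups on $L^p$-spaces}\label{S3}

This section is devoted to the following theorem and its discrete version.

\begin{thm}\label{main}
Let $1<p<\infty$ and $K\ge1$.
\begin{enumerate}
\item Every uniformly eventually positive $C_0$-semigroup $T$ on $L^p(\Omega)$ with $K(T)\le K$ satisfies $\norm{T_t}=\bigO(t^{\gamma_p(K)})$ as $t\to\infty$.
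\item Every $C_0$-semigroup $T$ on a Hilbert space with $K(T)\le K$ satisfies
\[
\norm{T_t}=\bigO\big(t^{1-(K-\sqrt{K^2-1})^2}\big)\qquad(t\to\infty).
\]
\item There are $c>0$ and a positive $C_0$-semigroup $T$ on $L^p(\R)$ such that $K(T)=K$ and $\norm{T_t}\ge c\,t^{\gamma_p(K)}$ for all $t\ge4$.
\end{enumerate}
\end{thm}

Given a $C_0$-semigroup $T$ on $X$ and $R,\tau>0$, we define an operator on $L^p(0,\tau;X)$ by
\[
\A_Rf(t)=\frac1R\int_0^te^{-r/R}\,T_rf(t-r)\,dr.
\]
As in \cite{Arn26a}, we test a convolution operator on scalar multiples of an orbit. Here this takes the form
\begin{equation}\label{orbit}
f(s)=k(s)T_sx\quad\Longrightarrow\quad\A_Rf(t)=(V_Rk)(t)\,T_tx.
\end{equation}
When $X$ is reflexive, $\A_R'$ denotes the corresponding operator on $L^{p'}(0,\tau;X^*)$ for the $C_0$-semigroup $(T_t^*)_{t\ge0}$. Up to the reflection $t\mapsto\tau-t$, it is the adjoint of $\A_R$.

Suppose now that $X=L^p(\Omega)$ and that $T$ is Kreiss bounded and individually eventually positive. By \cite[Proposition 7.1]{DGK}, the resolvent of an individually eventually positive semigroup is given, to the right of the spectral bound, by the improper Laplace integral. Thus
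\[
M_Rx:=(I+RA)^{-1}x=\frac1R\int_0^\infty e^{-r/R}\,T_rx\,dr .
\]
Given $t_0\ge0$, let $\A_R^0$ and $M_R^0$ be obtained from $\A_R$ and $M_R$ by restricting the integration to $r\ge t_0$. With $D_0=t_0\sup_{r\le t_0}\norm{T_r}$, we have
\begin{equation}\label{trunc}
\norm{\A_R-\A_R^0}\le D_0/R,\qquad\norm{M_R-M_R^0}\le D_0/R.
\end{equation}
For $f\in L^p(0,\tau;X)$, put $f^\sharp=(\int_0^\tau|f(t)|^pdt)^{1/p}\in X_+$. By Fubini's theorem, $\norm{f^\sharp}=\norm f$. We need a form of the convolution theorem of Weis \cite{Weis}, which we prove by the duality argument of Vogt \cite{Vogt}.

\begin{lemma}\label{conv}
In this setting, let $f\in L^p(0,\tau;X)$ and $u\in X_+$. Assume that $|T_rg|\le T_ru$ whenever $r\ge t_0$ and $|g|\le f^\sharp$. Then
\[
(T_rf)^\sharp\le T_ru\quad(r\ge t_0)\qquad\text{and}\qquad(\A_R^0f)^\sharp\le M_R^0u.
\]
\end{lemma}

\begin{proof}
Let $k$ range over a countable dense subset of the unit ball of $L^{p'}(0,\tau)$. Duality at almost every point of $\Omega$ gives $F^\sharp=\sup_k|\int_0^\tau kF\,dt|$ for every $F\in L^p(0,\tau;X)$. The vectors $g_r=\int_r^\tau k(t)f(t-r)\,dt$, with $g_r=0$ for $r>\tau$, satisfy $|g_r|\le f^\sharp$. Both assertions now follow from
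\[
\int_0^\tau k\,T_rf\,dt=T_rg_0,\qquad\int_0^\tau k\,\A_R^0f\,dt=\frac1R\int_{t_0}^\infty e^{-r/R}\,T_rg_r\,dr.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1) and (2)]
If $K=1$, the semigroup is contractive, so let $K>1$. In case (1), choose $t_0$ such that $T_r\ge0$ for $r\ge t_0$. Lemma \ref{conv} with $u=f^\sharp$ and \eqref{trunc} give
\begin{equation}\label{convbound}
\norm{\A_R'}=\norm{\A_R}\le K+2D_0/R\qquad(R,\tau>0).
\end{equation}
In case (2), take $p=2$. By the Gearhart--Pr\"uss theorem \cite[Theorem 5.2.1]{ABHN}, the semigroup $e^{-r/R}T_r$ is exponentially stable. Hence $\A_R$ is a compression of the Fourier multiplier with symbol $R^{-1}(R^{-1}+i\xi+A)^{-1}$. Plancherel's theorem gives \eqref{convbound} with $D_0=0$.

Fix $x\in X$ and $x^*\in X^*$. By \eqref{orbit} and \eqref{convbound}, Proposition \ref{weights} applies to $W(t)=\norm{T_tx}^p$. With $p'$ in place of $p$, it also applies to $W(t)=\norm{T_t^*x^*}^{p'}$. Pairing the two orbits as in \cite{CCEL,AC}, we obtain
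\begin{equation}\label{pairing}
\begin{aligned}
|\langle T_tx,x^*\rangle|&=\frac1t\Big|\int_0^t\langle T_sx,T_{t-s}^*x^*\rangle\,ds\Big|\\
&\le\Big(\frac1t\int_0^t\norm{T_sx}^pds\Big)^{1/p}\Big(\frac1t\int_0^t\norm{T_s^*x^*}^{p'}ds\Big)^{1/p'}.
\end{aligned}
\end{equation}
The right-hand side is $\bigO(t^{a_p(K)+a_{p'}(K)})$. We conclude by the uniform boundedness principle and, in case (2), Corollary \ref{ptwo}.
\end{proof}

The example in (3) is a direct sum of weighted shifts. Weights made of two powers glued together appear in \cite{BM}. To reach the Kreiss constant $K$ exactly, we use the two critical exponents and insert a downward jump between the pieces.

\begin{proof}[Proof of Theorem \ref{main} (3)]
For $K=1$ take $T_t=I$. Let $K>1$, $a=a_p(K)$ and $b=a_{p'}(K)$. Let $z$ be the function from Proposition \ref{extremal}, and let $\zeta$ be the corresponding function for $p'$, so that
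\[
\frac{\zeta'}\zeta=p'-\frac{bp'}t-(p'-1)\zeta^{p-1}-\frac{K^{-p'}}\zeta.
\]
Put $\tilde z=K^{-p}\zeta^{1-p}$. Multiplying the last equation by $(p-1)\tilde z$ and using $\tilde z^{p'-1}=K^{-p'}/\zeta$, we get
\[
-\tilde z'+\frac{bp}t\,\tilde z=P(\tilde z),\qquad\text{that is,}\qquad-(t^{-bp}\tilde z)'=t^{-bp}P(\tilde z).
\]
Both $z$ and $\zeta$ are bounded away from $0$. So there is $\eta\in(0,1]$ with $\eta\tilde z\le z$ on $(0,\infty)$. For real $N>0$, define
\[
\big(w_N(s),z_N(s)\big)=\begin{cases}\big((s/N)^{ap},\ z(s)\big),&0<s<N,\\[2pt]\big(\eta\,(2-s/N)^{-bp},\ \tilde z(2N-s)\big),&N\le s<2N.\end{cases}
\]
Then $(w_Nz_N)'=w_NP(z_N)$ on both pieces, and at $N$ the product $w_Nz_N$ passes from $z(N)$ to $\eta\tilde z(N)\le z(N)$. By Lemma \ref{riccati}, $V_1$ has norm at most $K$ on $L^p((0,2N),w_N)$. Since $w_N(Rs)=w_{N/R}(s)$, the same holds for $V_R$, for every $R>0$.

For integers $N\ge2$, let $I_N=(1,2N-1)$ and $X_N=L^p(I_N,w_N)$. Let $S^N_tf(s)=f(s-t)$ be the nilpotent right shift on $X_N$, where functions are extended by $0$. On $I_N$ we have $(\log w_N)'\le p$ and $w_N$ has no upward jump, so $\norm{S_t^N}\le e^t$. Thus $T_t=\bigoplus_NS_t^N$ is a positive $C_0$-semigroup on the $\ell^p$-sum of the spaces $X_N$, which is lattice isometric to $L^p(\R)$. If $\re\lambda=1/R>0$, then on $I_N$
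\[
\Big|\int_0^\infty e^{-\lambda t}S_t^Nf\,dt\Big|\le R\,V_R|f|.
\]
So the resolvents of all the summands have norm at most $K/\re\lambda$, and $K(T)\le K$.

Given $t\ge4$, choose the integer $N\ge4$ with $2N-5<t\le2N-3$. For $1<s<2$ we have $N\le2N-4<s+t<2N-1$, whence
\[
w_N(s+t)/w_N(s)\ge\eta\,(N/4)^{bp}(N/2)^{ap}.
\]
Testing on $\one_{(1,2)}\in X_N$ gives $\norm{T_t}\ge\eta^{1/p}(t/8)^{\gamma_p(K)}$. Since $\gamma_p$ is strictly increasing, part (1) rules out $K(T)<K$.
\end{proof}

We turn to discrete time. The Kreiss constant of an operator $U$ with spectral radius at most $1$ is $\sup_{|\lambda|>1}(|\lambda|-1)\norm{(\lambda-U)^{-1}}$.

\begin{thm}\label{discrete}
Let $1<p<\infty$ and $K>1$, and let $U$ have Kreiss constant at most $K$. Assume either that $U$ acts on $L^p(\Omega)$ and $U^n\ge0$ for all large $n$, or that $p=2$ and $U$ acts on a Hilbert space. Then
\[
\norm{U^n}=\bigO\big(n^{\gamma_p(K)}\big).
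\]
The exponent cannot be lowered, even for positive operators on $\ell^p$.
\end{thm}

\begin{proof}
Let $X$ be the underlying space, $R\ge1$ and $\rho=e^{-1/R}$. The Kreiss condition gives $\norm{(1-\rho)\sum_n\rho^ne^{in\theta}U^n}\le K$ for all real $\theta$. Hence convolution with $((1-\rho)\rho^nU^n)_{n\ge0}$ has norm at most $K+\bigO(1/R)$ on $\ell^p(X)$. This follows from the proof of \eqref{convbound} with sums in place of integrals.

Given $k\ge0$, put $k_j=\int_j^{j+1}k$. Then $k_j^p\le\int_j^{j+1}k^p$ and
\[
V_Rk(t)\le\frac1{R\rho}\sum_{j=0}^n\rho^{n-j}k_j\qquad(n\le t<n+1).
\]
Apply the convolution bound to $(k_jU^jx)_{0\le j<\tau}$. Since $(R\rho(1-\rho))^{-1}=1+\bigO(1/R)$, the weight $W(t)=\norm{U^{\lfloor t\rfloor}x}^p$ satisfies \eqref{hypW}. The same argument applies to $U^*$ with exponent $p'$. The upper bound follows from Proposition \ref{weights} and the discrete form of \eqref{pairing}.

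For optimality, fix $K'\in(1,K)$ and let $T$ be the semigroup constructed above for $K'$. Let $\delta$ be the reciprocal of a positive integer. Let $U$ be the restriction of $T_\delta$ to the functions which, in each $X_N$, are constant on the intervals $(j\delta,(j+1)\delta)$. These functions form an invariant sublattice which is lattice isometric to $\ell^p$. It contains the test functions $\one_{(1,2)}$, so $\norm{U^n}\ge c\,n^{\gamma_p(K')}$ for large $n$.

The powers of $U$ are positive and grow polynomially. Hence the Kreiss constant of $U$ is the supremum over $0<\rho<1$ of $\alpha(\rho)=\norm{(1-\rho)\sum_{n\ge0}\rho^nU^n}$. Write $\rho=e^{-\delta/R}$. For a step function $f\ge0$ as above, direct integration gives $(1-\rho)\sum_{n\ge1}\rho^nU^nf\le V_Rf$ on each $I_N$. Thus $\alpha(\rho)\le K'+1-\rho$, which is at most $K$ if $1-\rho\le K-K'$. For the remaining $\rho$, we have $\alpha(\rho)\le(1-\rho)/(1-\rho e^\delta)\le K$ once $\delta$ is small enough. Since $\gamma_p(K')\to\gamma_p(K)$ as $K'\to K$, the proof is complete.
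\end{proof}

\section{Growth rate of individually eventually positive Kreiss bounded $C_0$-semigroups on $L^p$-spaces}\label{S4}

For a Kreiss bounded semigroup we put
\[
K_0(T)=\max\Big\{1,\ \limsup_{\lambda\downarrow0}\lambda\norm{(\lambda+A)^{-1}}\Big\}\le K(T).
\]

\begin{thm}\label{mainind}
Let $1<p<\infty$, and let $T$ be a Kreiss bounded, individually eventually positive $C_0$-semigroup on $L^p(\Omega)$. Then, for every $\gamma>\gamma_p(K_0(T))$,
\[
\norm{T_t}=\bigO(t^\gamma)\qquad(t\to\infty).
\]
\end{thm}

We begin with a Baire category argument. It is a variant of the domination principle of Arnold \cite[Corollary 2.2]{Arn26b}, which builds on work of Arora and Gl\"uck \cite{AG}. In our version the loss is additive, and is carried by a single orbit.

\begin{lemma}\label{baire}
Let $T$ be individually eventually positive on $X=L^p(\Omega)$. Let $E$ be an ideal of $X$ with a complete lattice norm $\norm\cdot_E$ for which the inclusion into $X$ is continuous. Then there are $v\in E_+$ and $t_0\ge0$ such that
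\[
|T_rg|\le T_r\big(F+\norm F_E\,v\big)\qquad(F\in E_+,\ |g|\le F,\ r\ge t_0).
\]
\end{lemma}

\begin{proof}
The complete metric space $E_+$ is the union of the closed sets $\{f\in E_+:T_rf\ge0\text{ for all }r\ge n\}$, $n\in\N$. One of them, say for $n=t_0$, contains a closed ball of $E_+$, with centre $v_0$ and radius $\delta>0$. Put $v=2v_0/\delta$. By homogeneity,
\[
T_r(f+cv)\ge0\qquad(r\ge t_0,\ f\in E_+,\ \norm f_E\le2c).
\]
In particular, $T_r$ maps real elements of $E$ to real functions for $r\ge t_0$. Taking $f=F-\re(e^{i\theta}g)$ and $c=\norm F_E$, we obtain $\re(e^{i\theta}T_rg)\le T_r(F+\norm F_Ev)$. Now take the supremum over rational $\theta$.
\end{proof}

Because of the term involving $v$, Lemma \ref{conv} no longer gives \eqref{convbound}. We shall see that the excess can be placed in a function on which the semigroup stays bounded.

\begin{df}
Let $S$ be a $C_0$-semigroup on a Banach space $Y$, with associated operators $\A_R$, and let $1<q<\infty$ and $L>1$. For $g\in L^q(0,\tau;Y)$ put
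\[
[g]=\sup_{r\ge0}\norm{S_rg}_{L^q(0,\tau;Y)}\in[0,\infty].
\]
We say that $S$ has property $(D_{q,L})$ if there are $C,R_0>0$ such that, for all $R\ge R_0$, $\tau>0$ and $f\in L^q(0,\tau;Y)$, one can write
\[
\A_Rf=g_0+g_1,\qquad\norm{g_0}\le L\norm f,\qquad[g_1]\le C\norm f.
\]
\end{df}

The point of the next proposition is that $C$ has no effect on the exponent.

\begin{prop}\label{renorm}
If $S$ has property $(D_{q,L})$, then $\int_0^\tau\norm{S_ty}^qdt=\bigO(\tau^{1+qa})$ for every $y\in Y$ and every $a>a_q(L)$.
\end{prop}

\begin{proof}
After rescaling time we may assume that $R_0=1$. Fix $y\in Y$ and let
\[
\sigma=\inf\Big\{\beta\in\R:\int_1^\infty\norm{S_ty}^q\,t^{-\beta-1}dt<\infty\Big\}.
\]
It suffices to show that $\sigma\le qa_q(L)$. Suppose that this fails. Since $\norm{\A_R}\le L+C$ for $R\ge1$, \eqref{orbit} and Proposition \ref{weights} give $\sigma/q\le a_q(L+C)<1/q'$. So $\kappa_q(\sigma/q)$ is defined, and we can choose $L'$ with $L<L'<\kappa_q(\sigma/q)$. By density and monotone convergence, there are an interval $[c,d]\subset(0,\infty)$ and a continuous $h\ge0$ supported in it such that, with $\varphi=V_1h$,
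\begin{equation}\label{Phi}
\int\Phi(x)x^\sigma dx>0,\qquad\text{where }\Phi=\big(\varphi^q-(L'h)^q\big)\one_{[c,d]}.
\end{equation}

\emph{Step 1: a modified weight.} Choose $\eta,\varepsilon>0$ with $(d/c)^{\eta/q}\le L$ and $L(1+\varepsilon C)\le L'$. For $t>0$ and $u\in Y$, set
\[
Q_t(u)=\Big(\eta\,t^\eta\int_0^\infty\frac{\norm{S_ru}^q}{(t+r)^{1+\eta}}\,dr\Big)^{1/q}\in[0,\infty].
\]
A change of variables shows that
\begin{equation}\label{Qmono}
Q_t(S_{t-s}u)\le(t/s)^{\eta/q}Q_s(u)\qquad(0<s\le t).
\end{equation}
Define
\[
W(t)=\inf_{u\in Y}\big(\norm{S_ty-u}^q+\varepsilon^qQ_t(u)^q\big)\le\norm{S_ty}^q.
\]
For $s\le t$ we have $(s/t)Q_s^q\le Q_t^q\le(t/s)^\eta Q_s^q$. Together with the continuity of the orbit, this shows that $W$ is continuous on $(0,\infty)$. It also shows that, on any compact interval, the infimum is attained up to an arbitrarily small uniform error by a step function $u(t)$.

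\emph{Step 2: a Hardy inequality for $W$.} Let $R\ge1$ and $\tau=dR$, and let $u$ be such a step function on $[cR,dR]$. Put
\[
f_0(s)=h(s/R)(S_sy-u(s)),\qquad f_1(s)=h(s/R)u(s),
\]
and decompose $\A_Rf_0=g_0+g_1$ according to $(D_{q,L})$. By \eqref{orbit},
\[
\varphi(t/R)\,S_ty=g_0(t)+\big(g_1(t)+\A_Rf_1(t)\big).
\]
Write $\norm g_Q=(\int_{cR}^{dR}Q_t(g(t))^qdt)^{1/q}$. By Fubini's theorem,
\[
\norm{g_1}_Q^q\le\eta(dR)^\eta\int_0^\infty\frac{[g_1]^q\,dr}{(cR+r)^{1+\eta}}=(d/c)^\eta[g_1]^q\le(LC\norm{f_0})^q.
\]
By \eqref{Qmono}, Minkowski's inequality and the contractivity of $V_R$ on $L^q(0,\infty)$, we also have $\norm{\A_Rf_1}_Q\le L\norm{f_1}_Q$. The definition of $W$ and homogeneity now give
\begin{align*}
\Big(\int_{cR}^{dR}\varphi(t/R)^qW(t)\,dt\Big)^{1/q}&\le\big(\norm{g_0}^q+\varepsilon^q\norm{g_1+\A_Rf_1}_Q^q\big)^{1/q}\\
&\le L(1+\varepsilon C)\big(\norm{f_0}^q+\varepsilon^q\norm{f_1}_Q^q\big)^{1/q}.
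\end{align*}
Taking the infimum over $u$, we conclude that
\begin{equation}\label{PhiW}
\int\Phi(t/R)\,W(t)\,dt\le0\qquad(R\ge1).
\end{equation}

\emph{Step 3: $W$ controls the orbit.} Let $R\ge1$. On $[2R,4R]$ we have $V_R\one_{[R,2R]}\ge e^{-3}$. Apply $\A_R$ to $S_sy=(S_sy-u(s))+u(s)$, restricted to $R\le s\le2R$, where $u$ is a step function. By \eqref{orbit} and H\"older's inequality,
\begin{multline*}
e^{-3}\Big(\int_{2R}^{4R}\norm{S_ty}^qdt\Big)^{1/q}\le(L+C)\Big(\int_R^{2R}\norm{S_sy-u(s)}^qds\Big)^{1/q}\\
+\Big(\int_R^{2R}\frac1R\int_0^{3R}\norm{S_ru(s)}^qdr\,ds\Big)^{1/q}.
\end{multline*}
Here $R^{-1}\int_0^{3R}\norm{S_ru(s)}^qdr\le5^{1+\eta}\eta^{-1}Q_s(u(s))^q$. Hence $\int_{2R}^{4R}\norm{S_ty}^qdt\le C'\int_R^{2R}W$, with $C'$ independent of $R$. It follows that $\int_1^\infty W(t)t^{-\beta-1}dt$ is finite for $\beta>\sigma$ and infinite for $\beta<\sigma$.

\emph{Step 4: the contradiction.} For $\delta>0$ and $n\ge1$, let $\omega_n(t)=\min\{t^{-\sigma+\delta},nt^{-\sigma-\delta}\}$. The ratio $\omega_n(t/x)/\omega_n(t)$ lies between $x^{\sigma-\delta}$ and $x^{\sigma+\delta}$. By \eqref{Phi}, we can therefore fix $\delta,c_0>0$ such that
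\[
\int\Phi(x)\,\omega_n(t/x)\,dx\ge c_0\,\omega_n(t)\qquad(t>0,\ n\ge1).
\]
Multiply \eqref{PhiW} by $\omega_n(R)R^{-2}$ and integrate over $R\ge1$. The double integral converges absolutely by Step 3, and the substitution $x=t/R$ gives
\[
\int_c^\infty\frac{W(t)}t\int_0^t\Phi(x)\,\omega_n(t/x)\,dx\,dt\le0.
\]
The contribution of $c\le t\le d$ is bounded uniformly in $n$. Hence so is $\int_d^\infty W(t)\omega_n(t)\,dt/t$. Letting $n\to\infty$, we get $\int_d^\infty W(t)t^{-\sigma+\delta-1}dt<\infty$, contrary to Step 3.
\end{proof}

We do not assume that the adjoint semigroup is individually eventually positive, so it needs its own argument in the proof below.

\begin{proof}[Proof of Theorem \ref{mainind}]
Write $X=L^p(\Omega)$ and $K_0=K_0(T)$, and fix $L>K_0$. We show that $T$ has property $(D_{p,L})$, and that $T^*$ has property $(D_{p',L})$ for an equivalent norm on $X^*$. Proposition \ref{renorm}, inequality \eqref{pairing} and the uniform boundedness principle then give $\norm{T_t}=\bigO(t^\gamma)$ for all $\gamma>\gamma_p(L)$. Since $\gamma_p$ is continuous, this proves the theorem.

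The space $X$ is reflexive and $\sup_R\norm{M_R}<\infty$. By the Abel ergodic theorem \cite[Section 4.3]{ABHN}, $M_R$ converges strongly as $R\to\infty$ to a projection $\Pi$ with $T_r\Pi=\Pi T_r=\Pi$. Applying \eqref{trunc} with $t_0=t_x$ for each $x\ge0$ shows that $\Pi\ge0$. Choose a strictly positive $\psi_0\in L^{p'}(\Omega)$, and let $v$ be given by Lemma \ref{baire} for $E=X$. Put
\[
\xi=\Pi v,\qquad\psi=\Pi^*\psi_0,\qquad Z=\{\psi=0\},\qquad J=L^p(Z).
\]
Then $\xi,\psi\ge0$, $T_r\xi=\xi$ and $T_r^*\psi=\psi$. Moreover $\Pi$ vanishes on $J$, because $\langle\Pi x,\psi_0\rangle=\langle x,\psi\rangle=0$ for $x\in J_+$.

Let $v_J$ and $v_\xi$ be given by Lemma \ref{baire} for $E=J$ and for the principal ideal generated by $\xi$, with the norm $\norm x_\xi=\inf\{c:|x|\le c\xi\}$. Choose $t_0$ which works in all three applications of the lemma. Since $\norm{v_\xi}_\xi\,\xi-v_\xi\ge0$, we may also assume that $T_rv_\xi\le\norm{v_\xi}_\xi\,\xi$ for $r\ge t_0$. Below, $o(1)$ refers to $R\to\infty$, and all estimates are uniform in $\tau$ and $f$.

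\emph{The semigroup $T$.} Let $f\in L^p(0,\tau;X)$. Lemmas \ref{baire} and \ref{conv} give
\[
(\A_R^0f)^\sharp\le M_R^0f^\sharp+\norm f\,M_R^0v.
\]
By \eqref{trunc}, $\norm{M_R^0}\le K_0+o(1)$ and $M_R^0v\to\xi$. Hence $(\A_Rf)^\sharp\le G+\norm f\,\xi$ for some $G\in X_+$ with $\norm G\le(K_0+o(1))\norm f$. Let $g_0$ be the product of $\A_Rf$ and the function $G/(G+\norm f\xi)$ on $\Omega$, with $0/0=0$. We obtain
\begin{equation}\label{split}
\A_Rf=g_0+g_1,\qquad\norm{g_0}\le(K_0+o(1))\norm f,\qquad g_1^\sharp\le\norm f\,\xi.
\end{equation}
For $r\ge t_0$, the same two lemmas give $(T_rg_1)^\sharp\le\norm f\,T_r(\xi+v_\xi)\le C\norm f\,\xi$. As $T$ is bounded on $[0,t_0]$, we get $[g_1]\le C\norm f$. This proves $(D_{p,L})$.

\emph{The semigroup $T^*$.} For $f\in L^{p'}(0,\tau;X^*)$, put $f^\flat=(\int_0^\tau|f(t)|^{p'}dt)^{1/p'}$. We need three estimates. First, \eqref{split}, duality and H\"older's inequality in $t$ give
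\begin{equation}\label{dual1}
\norm{\A_R'f}\le(K_0+o(1))\norm f+\langle\xi,f^\flat\rangle.
\end{equation}

Second, for $x\in J$ and $r\ge t_0$ we have $\langle|T_rx|,\psi\rangle\le\langle T_r(|x|+\norm xv_J),\psi\rangle=0$, so $T_rJ\subset J$. If $g\in L^p(0,\tau;J)$, then $\A_R^0g$ is therefore $J$-valued. Since $M_R^0v_J\to\Pi v_J=0$, Lemma \ref{conv} yields
\[
\norm{\A_R^0g}\le\big\|M_R^0(g^\sharp+\norm gv_J)\big\|\le(K_0+o(1))\norm g.
\]
By duality and \eqref{trunc},
\begin{equation}\label{dual2}
\norm{\one_Z\A_R'f}\le(K_0+o(1))\norm{\one_Zf}+o(1)\norm f.
\end{equation}

Third, suppose that $f^\flat\le\psi$. For $g\in L^p(0,\tau;X)$ and $r\ge t_0$,
\[
\Big|\int_0^\tau\langle g,T_r^*f\rangle\,dt\Big|\le\langle(T_rg)^\sharp,\psi\rangle\le\langle T_r(g^\sharp+\norm gv),\psi\rangle=\langle g^\sharp+\norm gv,\psi\rangle\le C\norm g.
\]
Together with Minkowski's inequality, this shows that
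\begin{equation}\label{dual3}
f^\flat\le\psi\quad\Longrightarrow\quad[\A_R'f]\le[f]\le C.
\end{equation}

Now let $\delta=(L-K_0)/4$. On $\Omega\setminus Z$, the finite measure $\xi^p\,d\mu$ is absolutely continuous with respect to $\psi^{p'}d\mu$. So there is $n\ge1$ such that $\norm{\one_B\xi}_p\le\delta$ whenever $B\subset\Omega\setminus Z$ and $\norm{\one_B\psi}_{p'}\le1/n$. Given $f$ with $\norm f=1$, write $f=f_0+f_1$, where $f_1=\one_{\{f^\flat\le n\psi\}}f$. By \eqref{dual3}, $[\A_R'f_1]\le Cn$. The choice $B=\{0<n\psi<f^\flat\}$ gives
\[
\langle\xi,f_0^\flat\rangle\le\delta+\norm\xi\,\norm{\one_Zf}.
\]
Apply \eqref{dual1} and \eqref{dual2} to $f_0$. For large $R$, we get
\begin{align*}
\norm{\A_R'f_0}&\le(K_0+2\delta)\norm f+\norm\xi\,\norm{\one_Zf},\\
\norm{\one_Z\A_R'f_0}&\le(K_0+2\delta)\norm{\one_Zf}+o(1)\norm f.
\end{align*}
Let $\Lambda=\norm\xi/\delta$ and equip $X^*$ with the equivalent norm $\norm y_\Lambda=(\norm y^{p'}+\Lambda^{p'}\norm{\one_Zy}^{p'})^{1/p'}$. For the corresponding norm on $L^{p'}(0,\tau;X^*)$ and large $R$, the last two inequalities yield
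\[
\norm{\A_R'f_0}_\Lambda\le(K_0+2\delta)\norm f_\Lambda+\delta\Lambda\norm{\one_Zf}+o(1)\Lambda\norm f\le L\norm f_\Lambda.
\]
Thus $\A_R'f=\A_R'f_0+\A_R'f_1$ is the decomposition required by $(D_{p',L})$.
\end{proof}

\begin{remark}
By Theorem \ref{mainind}, the semigroup of Theorem \ref{main} (3) has $K_0(T)=K$. Hence the threshold $\gamma_p(K_0(T))$ is optimal for every value of $K_0(T)$.
\end{remark}

The argument of this section does not reach the endpoint, and we leave the following open.

\begin{q}
Does every Kreiss bounded, individually eventually positive $C_0$-semigroup on $L^p(\Omega)$ satisfy $\norm{T_t}=\bigO(t^{\gamma_p(K(T))})$? For $p=2$ the answer is yes, by Theorem \ref{main} (2).
\end{q}

\end{document}
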